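\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{\sc Remarks}

\newcommand{\loc}{{\rm loc}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Curl}{\operatorname{Curl}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Sharp form-bounds for Kolmogorov operator]{Sharp form-bounds for gradient estimates and Feller semigroups of Kolmogorov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\nabla\cdot a\cdot\nabla+b\cdot\nabla$ and $-a\cdot\nabla^2+b\cdot\nabla$ in $\mathbb R^d$, $d\geq3$, where $a$ is uniformly elliptic and $b$ has form-bound $\delta$, and find two exact thresholds for $\delta$.

Let $q\geq2\vee(d-2)$. If the derivatives of $a$ have small form-bound, then the Kovalenko--Sem\"enov estimate on $\nabla|\nabla u|^{q/2}$, and with it the $L^q\rightarrow W^{1,qd/(d-2)}$ regularity of the resolvent, holds for $\delta<8/q^2$. This doubles the known range, even for $a=I$. At $\delta=8/q^2$ the estimate is false.

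For the divergence form operator with arbitrary measurable $a$, regularization of the coefficients produces a Feller semigroup as long as $\delta<36$ ($d=3$) or $\delta<4(\frac{d-2}{d-3})^2$ ($d\geq4$). These constants cannot be increased; the previous condition was $\delta<4$. For $\delta\leq4$ the semigroup does not depend on the regularization.
\end{abstract}

\maketitle

\textbf{1.~}Let $d\geq3$. The subject of this paper is the operator
$$
L=-\nabla\cdot a\cdot\nabla+b\cdot\nabla\quad\text{ in }\mathbb R^d,
$$
with a measurable symmetric matrix $a$ such that
\begin{equation}
\tag{$H_u$}
\sigma I\leq a(x)\leq\xi I\quad\text{a.e.},\qquad 0<\sigma\leq\xi<\infty.
\end{equation}
Put $A:=-\nabla\cdot a\cdot\nabla$, $D:=\sqrt a\,\nabla$, $b_a:=|a^{-1/2}b|$. The drift is called form-bounded, $b\in\mathbf F_\delta(A)$, if for some $\lambda>0$
$$
\|b_a\varphi\|_2^2\leq\delta\bigl(\|D\varphi\|_2^2+\lambda\|\varphi\|_2^2\bigr),\qquad\varphi\in W^{1,2}.
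$$
For $a=I$ we write $\mathbf F_\delta$, and use this notation for scalar functions as well. Clearly, $\mathbf F_\delta\subset\mathbf F_{\delta/\sigma^2}(A)$. The basic example in $\mathbf F_\delta$ is the Hardy drift $\sqrt\delta\frac{d-2}{2}|x|^{-2}x$. We ask how large $\delta$ can be before one loses, first, the gradient estimates for the resolvent and, second, the Feller semigroup.

Kovalenko and Sem\"enov \cite{KS} proved that for $a=I$, $q\geq2$ and $\delta<4/q^2$ the solution of $(\mu+L)u=f$ satisfies, for large $\mu$,
\begin{equation}
\tag{$\star$}
\label{star}
\begin{gathered}
\|u\|_q\leq K\mu^{-1}\|f\|_q,\qquad\|\nabla u\|_q\leq K\mu^{-\frac12}\|f\|_q,\\
\|\nabla u\|_{qj}+\bigl\|\nabla|\nabla u|^{\frac q2}\bigr\|_2^{\frac2q}\leq K\mu^{\frac1q-\frac12}\|f\|_q,\qquad j:=\frac d{d-2}.
\end{gathered}
\end{equation}
Kinzebulatov and Sem\"enov \cite{KiS1} carried the bounds on $\|\nabla u\|_q$ and $\|\nabla u\|_{qj}$, $q\geq2\vee(d-2)$, over to the matrices $a=I+c\,\mathsf f\otimes\mathsf f$, $\|\mathsf f\|_\infty=1$, with form-bounded $\nabla_i\mathsf f$, and used them to construct a Feller semigroup. More general matrices with form-bounded derivatives appear in \cite{KiS3,BK}. The constraints of \cite{KiS1} imply $\delta<4/q^2$, and we know of no later result that goes beyond this value, even for $a=I$ (cf.\,\cite[Theorem 2.1(\textit v)]{KiS4}).

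The Feller semigroup is known to survive longer. It was constructed for $a=I$ and $\delta<4$ in \cite{KiS4}; see \cite{KiV} for extensions that allow an additional distributional drift and some discontinuous $a$. At $\delta=4$ there is a semigroup in an Orlicz space, on the torus \cite{Ki} or under conditions on $b$ at infinity \cite{KiS4}. In these works $4$ is regarded as the critical value. The known obstruction, absorption at the origin by the Hardy drift, appears only at $\delta=4(\frac d{d-2})^2$.

We show that the true threshold in \eqref{star} is $8/q^2$ (Theorems \ref{thm1}, \ref{thm2}), and that the true threshold for constructing a Feller semigroup by regularization is
$$
\delta_*(d):=\left\{\begin{array}{ll}36&\text{ if }d=3,\\[1mm] 4\bigl(\frac{d-2}{d-3}\bigr)^2&\text{ if }d\geq4\end{array}\right.
$$
(Theorems \ref{thm3}, \ref{thm4}). The latter result needs no regularity of $a$.

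To prove \eqref{star} we replace the test function of \cite{KS} by one built from the least superharmonic majorant of $|\nabla u|^{q/2}$. Roughly speaking, the factor $2$ is gained because a derivative in one direction carries at most half of the Dirichlet energy of a positive potential. To get past $\delta=4$ we run Moser's iteration with respect to an invariant density of $L$, which turns out to be an $A_2$ weight.

Several of the tools are borrowed. Passing to an invariant density in order to make the drift divergence-free is a known device, see \cite{BKRS,Le}. Moser's method for $A_2$ weights is due to \cite{FKS}. The idea of placing the gradient of the cutoff function on well chosen hypersurfaces goes back to Frehse--R\r{u}\v{z}i\v{c}ka and Kontovourkis, see \cite{AD,BS}; here the choice has to be made for all scales at once. Exponential test functions at $\delta=4$ come from \cite{Ki}.

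\medskip

\textbf{2.~}We need some notation. All functions are real, $\langle h\rangle:=\int_{\mathbb R^d}h\,dx$, $\langle h,g\rangle:=\langle hg\rangle$, and
$$
(\nabla a)_k:=\sum_i\nabla_ia_{ik},\qquad|\partial a|^2:=\sum_{i,k,l}(\nabla_la_{ik})^2.
$$
Weak solutions are taken in $W^{1,2}_{\loc}$. Since $b\in[L^2_{\loc}]^d$, they can be tested against bounded, compactly supported functions in $W^{1,2}$. A Feller semigroup is a positivity preserving contraction $C_0$ semigroup on the space $C_\infty$ of continuous functions vanishing at infinity. For bounded $b$ the classical theory \cite{Ar} gives a Feller semigroup $e^{-t\Lambda(a,b)}$, and $u=(\mu+\Lambda(a,b))^{-1}f$ is a weak solution of $(\mu+L)u=f$.

A \textit{regularization} of $(a,b)$ is a sequence $(a_n,b_n)\rightarrow(a,b)$ in $L^2_{\loc}$ such that each $b_n$ is bounded, and $a_n\in(H_u)$, $b_n\in\mathbf F_\delta(A_n)$ with the same $\sigma,\xi,\delta,\lambda$. One example is the truncation $a_n=a$, $b_n=\mathbf 1_{\{|b|\leq n\}}b$. Another is obtained by applying the same Friedrichs mollifier to $a$ and $b$. Indeed, $(a,b)\mapsto b\cdot a^{-1}\cdot b$ is convex, so it suffices to average the form inequality over translations.

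For $\delta\leq4$ we denote by $-\Lambda(a,b)$ the Feller generator given by Theorem \ref{thm3}(\textit{iii}). The proof of that theorem does not use Theorem \ref{thm1}.

\begin{theorem}[$-\nabla\cdot a\cdot\nabla+b\cdot\nabla$]
\label{thm1}
Let $q\geq2\vee(d-2)$ and $a\in(H_u)$. Suppose that one of the following holds.

\smallskip

{\rm(\textit i)} $b\in\mathbf F_\delta(A)$ with
$$
\delta<\frac8{q^2},
$$
and $|\partial a|\in\mathbf F_{\delta_a}$, where $\delta_a$ does not exceed a certain $\varepsilon_*=\varepsilon_*(d,q,\delta,\sigma,\xi)>0$.

\smallskip

{\rm(\textit{ii})} $b\in\mathbf F_\delta$, $\nabla a\in\mathbf F_{\delta_a}$, the Hilbert--Schmidt norm of $a-I$ is at most $c$ a.e., and
$$
q\bigl(\sqrt\delta+\sqrt{\delta_a}\bigr)+2c\bigl(q-2+\sqrt2\bigr)<2\sqrt2.
$$

Then there are $\mu_0$ and $K$, depending only on $d$, $q$ and the constants in the hypotheses, such that $u=(\mu+\Lambda(a,b))^{-1}f$ satisfies \eqref{star} for all $\mu\geq\mu_0$, $f\in L^q\cap C_\infty$. In particular, the resolvent extends to a bounded operator $L^q\rightarrow W^{1,q}\cap W^{1,qj}$.
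\end{theorem}

\begin{theorem}[Optimality of $8/q^2$]
\label{thm2}
Let $q\geq2$, $\delta=8/q^2$. There exists $b\in\mathbf F_\delta$ such that for every $\mu>0$ one can find $f\in C_c$ for which $u=(\mu+\Lambda(I,b))^{-1}f$ has $|\nabla u|^{q/2}\notin W^{1,2}_{\loc}$.
\end{theorem}

\begin{remarks}
1.~If $|\partial a|\in L^d+L^\infty$, then $\delta_a$ is arbitrarily small, and (\textit i) reduces to $\delta<8/q^2$ for any ratio $\xi/\sigma$. Condition (\textit{ii}) is explicit. For the matrices of \cite{KiS1} it involves only $|c|$ and $\nabla a$, and not the derivatives $\nabla_i\mathsf f$.

2.~The number $\varepsilon_*$ comes from a compactness argument. Thus we do not claim that Theorem \ref{thm1} covers every set of parameters allowed in \cite[Theorem 2]{KiS1} when $\delta<4/q^2$. Theorem \ref{thm2} concerns the second-order term in \eqref{star}. The best range for the bound on $\|\nabla u\|_{qj}$ alone is not determined here.
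\end{remarks}

Set $p_\delta:=\bigl(1-\frac{d-2}{2d}\sqrt{\delta\vee4}\,\bigr)^{-1}$, so that $p_\delta=\frac d2$ for $\delta\leq4$.

\begin{theorem}[$-\nabla\cdot a\cdot\nabla+b\cdot\nabla$]
\label{thm3}
Let $a\in(H_u)$, $b\in\mathbf F_\delta(A)$, $\delta<\delta_*(d)$.

\smallskip

{\rm(\textit i)} Every regularization of $(a,b)$ has a subsequence along which
$$
e^{-t\Lambda}:=s\mbox{-}C_\infty\mbox{-}\lim_ne^{-t\Lambda(a_n,b_n)}
$$
exists locally uniformly in $t\geq0$ and is a Feller semigroup. For $\mu>0$ and $f\in C_\infty$, the function $(\mu+\Lambda)^{-1}f$ is a weak solution of $(\mu+L)u=f$.

\smallskip

{\rm(\textit{ii})} For every $p\in\,]p_\delta,\infty[$ there is $\gamma=\gamma(d,p,\delta,\sigma,\xi)>0$ such that
$$
\|(\mu+\Lambda)^{-1}f\|_{C^{0,\gamma}}\leq C_\mu\|f\|_p,\qquad\mu\geq\lambda,\quad f\in L^p\cap C_\infty.
$$

{\rm(\textit{iii})} If $\delta\leq4$, then $(\mu+L)u=f$, $\mu>0$, has only one bounded weak solution. Hence the whole sequence in {\rm(\textit i)} converges, and $\Lambda=:\Lambda(a,b)$ is the same for all regularizations.
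\end{theorem}

\begin{theorem}[Optimality of $\delta_*(d)$]
\label{thm4}
Let $a_n=a=I$. In each of the following cases no subsequence of $(1+\Lambda(I,b_n))^{-1}$ converges strongly in $C_\infty$, so Theorem {\rm\ref{thm3}(\textit i)} fails.

\smallskip

{\rm(\textit i)} $\delta=\delta_*(d)$, and $\{b_n\}\subset\mathbf F_\delta$ is a suitable regularization of $b=0$.

\smallskip

{\rm(\textit{ii})} $\delta>\delta_*(d)$, and $b_n=\mathbf 1_{\{|b|\leq n\}}b$ for a suitable $b\in\mathbf F_\delta$.
\end{theorem}

Since $-a\cdot\nabla^2=A+\nabla a\cdot\nabla$, and mollification commutes with $a\mapsto\nabla a$, we obtain at once

\begin{corollary}[$-a\cdot\nabla^2+b\cdot\nabla$]
If $a\in(H_u)$ and $\nabla a+b\in\mathbf F_\delta(A)$, $\delta<\delta_*(d)$, then Theorem {\rm\ref{thm3}} applies to the operators $-a_n\cdot\nabla^2+b_n\cdot\nabla$ with mollified coefficients. Under the hypotheses of Theorem {\rm\ref{thm1}(\textit i)}, with a smaller $\varepsilon_*$, the resolvent of $\Lambda(a,\nabla a+b)$ satisfies \eqref{star}.
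\end{corollary}

\begin{remarks}
1.~For $a=I$ the hypothesis of \cite[Theorem 3]{KiS1} is $\delta<1\wedge(\frac2{d-2})^2$. In dimensions $3,4,5$ this bound equals $1,1,\frac49$, the bound of \cite{KiS4} is $4$, and $\delta_*(d)=36,16,9$.

2.~The uniqueness of weak solutions in Theorem \ref{thm3}(\textit{iii}) stops exactly at $4$. For the Hardy drift with $\delta>4$ and $2\alpha=(d-2)(\frac{\sqrt\delta}2-1)$, the function $h=|x|^\alpha K_\alpha(|x|)\in C_\infty\cap W^{1,2}$, where $K_\alpha$ is the Macdonald function, solves $(1+L)h=0$. Whether the limit in Theorem \ref{thm3}(\textit i) can depend on the subsequence when $4<\delta<\delta_*(d)$ is left open.
\end{remarks}

\section{Proof of Theorem \ref{thm1}}

\textit{Proof of (i)}. Put $m:=\frac q2\geq1$, $\theta:=1-\frac1m$, $w:=\nabla u$,
$$
I_q:=\langle|\nabla w|^2|w|^{q-2}\rangle,\qquad\mathcal E(\varphi):=\|D\varphi\|_2^2+\|\varphi\|_2^2.
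$$

\textbf{1.~}Let first $a$ and $b$ be mollified, which preserves the hypotheses, and let $0\neq f\in C_c^\infty$. Then $u$ is smooth and decays exponentially with its derivatives. A dilation turns $\mu$ into $1$ and $\lambda$ into $\lambda/\mu$. So we may assume that $\mu=1$, $\|f\|_q=1$, and that $\lambda\leq1$ is as small as we wish. We will prove that
\begin{equation}
\label{goal}
\|u\|_q+\|w\|_q+I_q\leq C.
\end{equation}
In the proof of (\textit i), $\delta_a\leq1$ and $C$ depends only on $d,q,\delta,\sigma,\xi$.

Undoing the dilation and applying the Sobolev inequality to $|w|^m$, we get \eqref{star} for the solutions $u_n$ of the mollified equations. By Theorem \ref{thm3}, $u_n\rightarrow u$ uniformly, so $w_n\rightarrow w$ weakly in $L^q$. The fields $w_n|w_n|^{m-1}$ are bounded in $W^{1,2}$, so $w_n\rightarrow w$ a.e.\,along a subsequence. Thus \eqref{star} passes to the limit. The same argument extends it to $f\in L^q\cap C_\infty$.

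\begin{lemma}
\label{lem1}
$\|u\|_q\leq C$.
\end{lemma}

\begin{proof}
If $q\geq3$, we test the equation with $u|u|^{q-2}$. For $\psi=|u|^m$ this gives
$$
\|\psi\|_2^2+\frac2q\Bigl(\frac{2(q-1)}q-\sqrt\delta\Bigr)\|D\psi\|_2^2\leq C\sqrt\lambda\,\mathcal E(\psi)+\|u\|_q^{q-1}.
$$
The bracket is positive, and the assertion follows.

If $q<3$, then $d\leq4$ and $\sqrt\delta<\frac32$. We test with $\eta^4u^3$, where $\eta=e^{-\varepsilon|x-x_0|}$. For $\psi=(\eta u)^2$ we get
$$
\|\psi\|_2^2+\Bigl(\frac34-\frac{\sqrt\delta}2\Bigr)\|D\psi\|_2^2\leq C(\varepsilon+\sqrt\lambda)\mathcal E(\psi)+\|\eta f\|_2\|\psi\|_3^{3/2}.
$$
Fix a small $\varepsilon$. As $W^{1,2}\subset L^3$, we obtain $\|\eta u\|_4\leq C\|\eta f\|_2$. Hence $\int_{|x-x_0|<1}|u|^q\leq C\langle\eta^2|f|^q\rangle$, and it remains to integrate in $x_0$.
\end{proof}

\textbf{2.~}Let $s:=\sqrt a$, so that $D_i=s_{ik}\nabla_k$ and $|\partial s|\leq C|\partial a|$. Repeated indices are summed. For a vector field $Y$ set
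$$
\Div Y:=D_iY_i,\qquad\Curl Y:=(D_iY_k-D_kY_i)_{i<k}.
$$
We have $DY\cdot DZ-\Curl Y\cdot\Curl Z-\Div Y\Div Z=s_{kr}s_{il}(\nabla_rY_i\nabla_lZ_k-\nabla_lY_i\nabla_rZ_k)$. When the derivatives are moved off $Y$, the second derivatives of $Z$ cancel. So, for $Y,Z\in[W^{1,2}]^d$,
\begin{equation}
\label{divcurl}
\bigl|\langle DY,DZ\rangle-\langle\Div Y,\Div Z\rangle-\langle\Curl Y,\Curl Z\rangle\bigr|\leq C\bigl\||\partial a|Y\bigr\|_2\|\nabla Z\|_2.
\end{equation}

We use the standard theory of measures of finite energy \cite[Ch.\,2]{FOT}, and take functions in $W^{1,2}$ quasi-continuous. The next lemma is the source of the factor $2$.

\begin{lemma}
\label{lem2}
For every $\varepsilon>0$ the following holds if $\delta_a$ is sufficiently small, depending on $\varepsilon,d,q,\sigma,\xi$. Let $\nu\geq0$ be a measure in $W^{-1,2}$, let $\mathsf e$ be a Borel vector field with $|\mathsf e|=1$ $\nu$-a.e., and let
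$$
\Phi:=(1+A)^{-1}\nu,\qquad Z:=(1+A)^{-1}(\mathsf e\nu),\qquad E:=\mathcal E(\Phi).
$$
Then $|Z|\leq\Phi$, $\mathcal E(Z)\leq E$, and
$$
\frac2m\|\Div Z\|_2^2+\theta\|DZ\|_2^2\leq(1+\varepsilon)E+\|\Phi\|_2^2.
$$
\end{lemma}

\begin{proof}
Let $G$ and $H$ be the kernels of $(t+A)^{-1}$ and $t(t+A)^{-2}$, where $t=1$ unless stated otherwise. Put $\mathsf K_{ik}(x,y):=\langle D_iG(\cdot,x),D_kG(\cdot,y)\rangle$ and $r:=|x-y|$. The first two assertions follow from $G\geq0$.

\smallskip

(a) \textit{If $a$ is constant, then for all $t\geq0$ and all unit vectors $\mathsf e,\mathsf e'$}
\begin{equation}
\label{ker}
2\,\mathsf e\cdot\mathsf K\mathsf e'+(m-1)(\mathsf e\cdot\mathsf e')G\leq mG+(1-\mathsf e\cdot\mathsf e')H.
\end{equation}
A linear change of variables multiplies the three kernels by the same constant, so we may take $a=I$, $y=0$. By continuity we may also take $t>0$. Writing $G$ and $G*G$ in terms of the heat kernel, one finds $\nabla(G*G)=-\frac x2G$. Hence
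$$
2\mathsf K=-2\nabla^2(G*G)=G\,I+rG'\,\omega\otimes\omega,\qquad\omega:=x/r.
$$
The trace of $\mathsf K$ is $-\Delta(G*G)=G-H$, so $-rG'=(d-2)G+2H$. Moreover, $-(\mathsf e\cdot\omega)(\mathsf e'\cdot\omega)\leq\frac14|\mathsf e-\mathsf e'|^2=\frac12(1-\mathsf e\cdot\mathsf e')$. Therefore
$$
2\,\mathsf e\cdot\mathsf K\mathsf e'\leq(\mathsf e\cdot\mathsf e')G+(1-\mathsf e\cdot\mathsf e')\Bigl(\frac{d-2}2G+H\Bigr).
$$
This gives \eqref{ker}, because $\frac{d-2}2\leq m$.

\smallskip

(b) \textit{There is $c_0>0$ such that for every $a\in(H_u)$}
\begin{equation}
\label{kerbd}
G+H+\bigl\langle|\nabla G(\cdot,x)|,|\nabla G(\cdot,y)|\bigr\rangle\leq Cr^{2-d}e^{-2c_0r}.
\end{equation}
For $G$ and $H$ this follows from the Gaussian upper bound \cite{Ar}. Consider the integral, first for $r\leq1$. On a dyadic shell $\{|z-x|\sim\varrho\}$, $\varrho\leq r/4$, Caccioppoli's inequality bounds the $L^2$ norm of $\nabla G(\cdot,x)$ by $C\varrho^{1-d/2}$. Together with De Giorgi's H\"older estimate, it bounds the norm of $\nabla G(\cdot,y)$ by $C\varrho^{d/2-1}(\varrho/r)^\alpha r^{2-d}$, $\alpha>0$. So this shell contributes at most $C(\varrho/r)^\alpha r^{2-d}$, and the same is true near $y$. A shell with $\varrho\geq4r$ contributes at most $C\varrho^{2-d}$, and the remaining region at most $Cr^{2-d}$. For $r>1$ we argue in the same way within distance $\frac14$ of the poles, and cover the rest by balls of a fixed small radius. A ball centered at $z$ contributes at most $Ce^{-c'(|z-x|+|z-y|)}$, $c'>0$. Summation gives \eqref{kerbd}.

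\smallskip

(c) Let $\Gamma\geq C^{-1}r^{2-d}e^{-c_0r}$ be the kernel of $(c_0^2-\Delta)^{-1}$, and let $\varepsilon'>0$. \textit{If $\delta_a$ is small, then \eqref{ker} holds for $t=1$ with $\varepsilon'\Gamma$ added to the right-hand side.}

By \eqref{kerbd}, this is true for $r\geq R=R(\varepsilon')$. Suppose that it fails for some $a_n,x_n,y_n,\mathsf e_n,\mathsf e'_n$ with $\delta_{a_n}\rightarrow0$ and $r_n\leq R$. Translate and dilate so that $x_n=0$, $|y_n|=1$. Then \eqref{ker}, with $t=t_n:=r_n^2$, is violated by an amount bounded away from zero. The form inequality gives $|\partial a_n|\rightarrow0$ in $L^2_{\loc}$. So, along a subsequence, $a_n$ tends a.e.\,to a constant matrix, and $t_n,y_n,\mathsf e_n,\mathsf e_n'$ converge.

The semigroups $e^{-\tau A_n}$ then converge strongly in $L^2$, and by Nash's continuity estimate their kernels converge locally uniformly. The kernels $G_n$, $H_n$ are their integrals against the bounded functions $e^{-t_n\tau}$, $t_n\tau e^{-t_n\tau}$. By the Gaussian bound, $G_n$ and $H_n$ converge locally uniformly off the diagonal. Caccioppoli's inequality for the difference shows that $\nabla G_n$ converges in $L^2_{\loc}$ away from the pole. By the shell estimates in (b), the neighbourhoods of the poles and of infinity contribute uniformly little to $\mathsf K_n$. Thus $\mathsf K_n$ converges as well, and we arrive at a contradiction with (a).

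\smallskip

(d) We put $\mathsf e=\mathsf e(x)$, $\mathsf e'=\mathsf e(y)$ in (c) and integrate against $\nu(dx)\nu(dy)$. All integrals converge absolutely, by \eqref{kerbd} and $\iint\Gamma\,d\nu d\nu\leq CE$. The result is
$$
2\|\Div Z\|_2^2+(m-1)\mathcal E(Z)\leq mE+\|\Phi\|_2^2-\|Z\|_2^2+C\varepsilon'E.
$$
It remains to divide by $m$.
\end{proof}

\textbf{3.~}Set $v:=Du$. Let $\Phi$ minimize $\mathcal E$ on the closed convex set $\{\varphi\in W^{1,2}:\varphi\geq|v|^m\}$, which contains $|v|^m$. By the variational inequality, $\nu:=(1+A)\Phi$ is a non-negative measure and $\Phi=|v|^m$ $\nu$-a.e. Truncation shows that $\Phi$ is bounded. Being the potential of a non-zero measure, it is locally bounded away from zero. Define
$$
\mathsf e:=\Phi^{-1/m}v,\qquad Y:=\Phi\,\mathsf e=\Phi^\theta v.
$$
Then $|\mathsf e|\leq1$, with equality $\nu$-a.e., and
\begin{equation}
\label{DY}
DY=\Phi^\theta Dv+\theta\,D\Phi\otimes\mathsf e.
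\end{equation}
In particular, $Y\in[W^{1,2}]^d$. With $Z$ and $E$ as in Lemma \ref{lem2},
\begin{equation}
\label{E}
E=\int\Phi\,d\nu=\int Y\cdot\mathsf e\,d\nu=\langle DY,DZ\rangle+\langle Y,Z\rangle.
\end{equation}

The definition of $v$ and the equation give
$$
|\Curl v|\leq C|\partial a||v|,\qquad|\Div v|\leq(b_a+C|\partial a|)|v|+|u-f|.
$$
Note that $\Phi^\theta|v|\leq\Phi$ and $\||\partial a|\Phi\|_2\leq C\sqrt{\delta_aE}$. Also, $\|\Phi^\theta h\|_2\leq E^{\frac12-\frac1q}\|h\|_q$ for any $h$, by H\"older's inequality. Thus, by Lemma \ref{lem1}, the function $F:=\Phi^\theta\Div v$ satisfies
\begin{equation}
\label{F}
\|F\|_2\leq\sqrt\delta\,\|D\Phi\|_2+C\bigl(\sqrt{\delta_a}+\sqrt\lambda\bigr)E^{\frac12}+CE^{\frac12-\frac1q},
\end{equation}
while $\|\Phi^\theta\Curl v\|_2\leq C\sqrt{\delta_aE}$ and $\langle Y,Z\rangle\leq E^{1-\frac1q}\|v\|_q$. By \eqref{DY},
$$
\Div Y=F+\theta\,D\Phi\cdot\mathsf e,\qquad\Curl Y=\Phi^\theta\Curl v+\theta\,D\Phi\wedge\mathsf e,
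$$
where $|D\Phi\cdot\mathsf e|^2+|D\Phi\wedge\mathsf e|^2\leq|D\Phi|^2$. Applying \eqref{divcurl} to the pairs $(Y,Z)$ and $(Z,Z)$, we obtain from \eqref{E}
\begin{equation}
\label{main}
E\leq\|D\Phi\|_2\bigl(\sqrt\delta\,\|\Div Z\|_2+\theta\|DZ\|_2\bigr)+C\bigl(\delta_a^{1/4}+\sqrt\lambda\bigr)E+CE^{1-\frac1q}(1+\|w\|_q).
\end{equation}

\textbf{4.~}The hypothesis $\delta<8/q^2$ says precisely that
$$
\varkappa:=\frac{m\delta}2+\theta<1.
$$
By the Cauchy--Schwarz inequality and Lemma \ref{lem2}, the square of the first term on the right of \eqref{main} is at most
$$
\bigl(E-\|\Phi\|_2^2\bigr)\,\varkappa\,\bigl((1+\varepsilon)E+\|\Phi\|_2^2\bigr)\leq\varkappa(1+\varepsilon)E^2.
$$
Fix $\varepsilon$ with $\varkappa(1+\varepsilon)<1$, and then take $\delta_a$ and $\lambda$ small. The first two terms on the right of \eqref{main} are absorbed, whence
$$
E\leq C(1+\|w\|_q)^q.
$$

\textbf{5.~}By \eqref{divcurl} for the pair $(Y,Y)$ and by \eqref{F}, $\|DY\|_2^2\leq C(E+1)$. By \eqref{DY}, the same bound holds for $\|\Phi^\theta Dv\|_2^2$. Since $|w|^{m-1}|\nabla w|\leq C(\Phi^\theta|Dv|+|\partial a|\Phi)$, we get $I_q\leq C(1+\|w\|_q)^q$. Finally,
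$$
\|w\|_q^q=-\langle u,\nabla\cdot(w|w|^{q-2})\rangle\leq C\|u\|_q\|w\|_q^{m-1}I_q^{1/2}\leq C(1+\|w\|_q)^{q-1}.
$$
So $\|w\|_q\leq C$, and \eqref{goal} follows.

\medskip

\textit{Proof of (ii)}. Here $c<1$, $a\geq(1-c)I$ and $\delta(1-c)^{-2}<8/q^2$, so Step 1 applies. We run Steps 2--5 with $-\Delta$ and $\nabla$ in place of $A$ and $D$. Then $v=w$, $\Curl v=0$, and no terms with $\partial a$ arise. Only \eqref{F} needs a new proof. The equation reads
$$
\Delta u=(b-\nabla a)\cdot w+u-f-(a-I)\cdot\nabla^2u.
$$
By \eqref{DY} and \eqref{divcurl}, $\|\Phi^\theta\nabla w\|_2\leq\|\nabla Y\|_2+\theta\|\nabla\Phi\|_2\leq\|F\|_2+2\theta\|\nabla\Phi\|_2$. Consequently,
$$
\|F\|_2\leq\frac{\sqrt\delta+\sqrt{\delta_a}+2c\theta}{1-c}\,\|\nabla\Phi\|_2+C\sqrt{\lambda E}+CE^{\frac12-\frac1q}.
$$
By the hypothesis, the fraction is less than $2\sqrt2/q$, so it can take the place of $\sqrt\delta$ in Steps 3 and 4. \qed

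\section{Proof of Theorem \ref{thm2}}

We will twice use the following well known test. Let $\psi>0$ be smooth outside a closed set of zero capacity, and suppose that there
\begin{equation}
\label{test}
|b|^2\leq\delta\bigl(\lambda-\psi^{-1}\Delta\psi\bigr).
\end{equation}
Then $b\in\mathbf F_\delta$. Indeed, $\|\nabla\varphi\|_2^2+\langle\varphi^2,\psi^{-1}\Delta\psi\rangle=\|\psi\nabla(\varphi/\psi)\|_2^2\geq0$ for $\varphi\in C_c^\infty$ supported off that set, and such $\varphi$ are dense in $W^{1,2}$.

\smallskip

\textbf{1.~}Write $x=(r\cos\phi,r\sin\phi,z)$, $z\in\mathbb R^{d-2}$. Put $\tau:=\log\frac1r$, $\alpha:=\frac1q$ and $U:=x_1\tau^\alpha$. Then
$$
\nabla_1U=\tau^\alpha-\alpha\tau^{\alpha-1}\cos^2\phi,\qquad\Delta U=\frac{\cos\phi}r\bigl(\alpha(\alpha-1)\tau^{\alpha-2}-2\alpha\tau^{\alpha-1}\bigr).
$$
For a small $r_0$ define $b:=\mathbf 1_{\{r<r_0\}}\frac{\Delta U}{\nabla_1U}e_1$. Since $\delta=8\alpha^2$, we have on $\{0<r<r_0\}$
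$$
LU=0,\qquad|b|^2=\delta\,\frac{\cos^2\phi}{2r^2\tau^2}\bigl(1+O(\tau^{-1})\bigr).
$$

\textbf{2.~}Let $\psi:=\tau^{1/2}-1+\frac1{16}\tau^{-3/2}\cos2\phi$. Then
$$
-r^2\Delta\psi=\tfrac12\tau^{-3/2}\cos^2\phi-\tfrac{15}{64}\tau^{-7/2}\cos2\phi\geq\tfrac12\tau^{-3/2}(1-\tau^{-2})\cos^2\phi.
$$
Hence, if $r_0$ is small enough, we have for $0<r<r_0$
$$
-\frac{\Delta\psi}\psi\geq\frac{\cos^2\phi}{2r^2\tau^2}\Bigl(1+\frac14\tau^{-1/2}\Bigr)\geq\frac{|b|^2}\delta.
$$
Extend $\psi$ from $\{0<r\leq r_0\}$ to a smooth positive function of $(x_1,x_2)\neq0$ that is constant for large $r$. Then \eqref{test} holds with some $\lambda$, so $b\in\mathbf F_\delta$.

\smallskip

\textbf{3.~}Let $u:=U\chi(r)\zeta(z)$, where $\chi$ and $\zeta$ are smooth, compactly supported and equal to $1$ near $0$, and $\chi$ is supported in $\{r<r_0\}$. Then $u\in C_c\cap W^{1,2}\cap W^{2,1}$ and
$$
f:=(\mu+L)u=\mu u+\zeta L(U\chi)-U\chi\Delta\zeta\in C_c.
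$$
By Theorem \ref{thm3}(\textit{iii}), $u=(\mu+\Lambda(I,b))^{-1}f$. Near the origin
$$
|\nabla u|^{\frac q2}=\tau^{\frac12}\bigl(1-(2\alpha\tau^{-1}-\alpha^2\tau^{-2})\cos^2\phi\bigr)^{\frac q4}.
$$
The squared gradient of this function is at least $(5r^2\tau)^{-1}$ for small $r$, which is not locally integrable. \qed

\section{The iteration procedure}

Put $\Omega_R:=\,]-R,R[^d$. In this section constants depend only on $d,p,\delta,\sigma,\xi$. In particular, they do not depend on $\|b\|_\infty$.

\begin{lemma}
\label{lem3}
Let $a\in(H_u)$, let $b\in\mathbf F_\delta(A)$ be bounded, $\delta<\delta_*(d)$, $\lambda\leq1$, and let $p_\delta<p<\infty$. There exist $p_0>0$ and $C$ with the following property. If $M\geq0$ is a constant, and a bounded $0\leq v\in W^{1,2}(\Omega_4)$ satisfies $(1+L)v\geq M-|f|$ in $\Omega_4$, then
$$
M+\|v\|_{L^{p_0}(\Omega_2)}\leq C\Bigl(\inf_{\Omega_1}v+\|f\|_{L^p(\Omega_4)}\Bigr).
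$$
\end{lemma}

\begin{proof}
We may assume $\delta\geq4$. Note that $\sqrt{\delta_*(d)}\leq2j$. By the hypotheses we can fix $P$ such that
\begin{equation}
\label{P}
P>\sqrt\delta\geq2,\qquad Pp'<2j,\qquad(d-3)\Bigl(\frac P2-1\Bigr)<1,
\end{equation}
where $p'=\frac p{p-1}$. Take any $\kappa>\|f\|_{L^p(\Omega_4)}$ and set $\bar v:=v+\kappa$, $V:=1+|f|/\kappa$. Then
\begin{equation}
\label{super}
L\bar v\geq M-V\bar v,\qquad\|V\|_{L^p(\Omega_4)}\leq C.
\end{equation}

\textbf{1.~}\textit{The logarithmic estimate.} Testing \eqref{super} with $\eta^2/\bar v$ and using form-boundedness, we get
$$
\|\eta\nabla\log\bar v\|_2^2+M\langle\eta^2/\bar v\rangle\leq C\langle|\nabla\eta|^2+V\eta^2\rangle.
$$
Since $p>\frac d2$, this bounds $\log\bar v$ in ${\rm BMO}(\Omega_2)$. It also bounds $M\int_{\Omega_2}\bar v^{-1}$. By the John--Nirenberg and Jensen inequalities, for some $p_0>0$,
\begin{equation}
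\label{JN}
M\leq C\|\bar v\|_{L^{p_0}(\Omega_2)},\qquad\|\bar v\|_{L^{p_0}(\Omega_2)}\|\bar v^{-1}\|_{L^{p_0}(\Omega_2)}\leq C.
\end{equation}

\textbf{2.~}\textit{An invariant density.} The Dirichlet problem for $L$ in $\Omega_{200}$ has a positivity preserving solution operator. Apply its adjoint to the indicator of $\Omega_{200}\setminus\Omega_{100}$, and call the result $\rho$. By the classical theory \cite[Ch.\,8]{GT}, $\rho\in W^{1,2}$ is continuous and strictly positive in $\Omega_{200}$, and
\begin{equation}
\label{J}
J:=a\nabla\rho+b\rho\quad\text{ is divergence-free in }\Omega_{100}.
\end{equation}
Put $U:=\log\rho$ and $g:=|\nabla U|+|b|$, so that $|J|\leq C\rho g$. We claim that for Lipschitz $\eta$ compactly supported in $\Omega_{100}$
\begin{equation}
\label{cacc}
\|g\rho^t\eta\|_2\leq C\bigl\|\rho^t(|\nabla\eta|+|\eta|)\bigr\|_2,\qquad|t|\leq1/P.
\end{equation}
Indeed, let $X=\|\rho^t\eta DU\|_2$, $B=\|b_a\rho^t\eta\|_2$, $N=\|\rho^tD\eta\|_2+\|\rho^t\eta\|_2$. Testing \eqref{J} with $\rho^{2t-1}\eta^2$ and using form-boundedness, we get
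$$
(1-2t)X^2\leq(1-2t)XB+2(X+B)N,\qquad B\leq\sqrt\delta\,(|t|X+N).
$$
As $1-2t\geq1-2/P>0$ and $\sqrt\delta/P<1$, this yields \eqref{cacc}.

By \eqref{cacc} with $t=0$, $U$ is bounded in ${\rm BMO}(\Omega_{48})$. For a cube $Q\subset\Omega_{12}$ of side $r$ put
$$
\rho_Q:=\exp\fint_QU,\qquad\Theta_Q:=(\rho/\rho_Q)^{1/P},
$$
and normalize $\rho$ by $\rho_{\Omega_2}=1$. The John--Nirenberg inequality bounds the means over $4Q$ of small positive and negative powers of $\rho/\rho_Q$. By \eqref{cacc} and the Sobolev inequality we can pass from the power $2t$ to the power $2tj$ on a smaller cube, as long as $|t|\leq1/P$. After finitely many steps we get
\begin{equation}
\label{A2}
\fint_{2Q}(\rho/\rho_Q)^{\pm2j/P}\leq C,\qquad\fint_Q(1+r^2g^2)\Theta_Q^2\leq C.
\end{equation}
Recall that $2j/P>p'>1$. In particular, by Jensen's inequality,
\begin{equation}
\label{low}
\rho_Q^{-1}\leq\fint_Q\rho^{-1}\leq Cr^{-d},\qquad Q\subset\Omega_2.
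\end{equation}

\textbf{3.~}\textit{Good hyperplanes.} Let $\mathcal D_k$, $k\geq0$, be the partition of $\Omega_2$ into cubes of side $r=2^{2-k}$. Then
\begin{equation}
\label{sum}
\sum_{Q\in\mathcal D_k}\int_Qg^2\Theta_Q^2\leq C\quad\text{ uniformly in }k.
\end{equation}
To see this, extend the grid to $\Omega_6$, and let $U_r$ be the mollification of $U$ at scale $r$. On each cube $Q$ of the grid, $|U_r-\log\rho_Q|\leq C$ and $|\nabla U_r|^2\leq C\fint_{3Q}|\nabla U|^2$. Apply \eqref{cacc} with $t=1/P$ and $\eta=\eta_0e^{-U_r/P}$, where $\eta_0\in C_c^\infty(\Omega_6)$ equals $1$ on $\Omega_2$. In view of \eqref{A2}, the left-hand side of \eqref{sum} is at most
$$
C\sum_{Q\subset\Omega_6}\Bigl(1+\fint_{3Q}|\nabla U|^2\Bigr)\int_Q\Theta_Q^2\leq C\Bigl(1+\int_{\Omega_{10}}|\nabla U|^2\Bigr)\leq C.
$$

For $T\geq1$ let $\mathcal G_T$ be the set of $\tau\in\,]-2,2[$ such that
$$
\sum_{Q\in\mathcal D_k}\int_{Q\cap\{x_i=\tau\}}g^2\Theta_Q^2\,d\mathcal H^{d-1}\leq T(k+1)^2\quad\text{ for all }k\geq0,\ 1\leq i\leq d.
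$$
By \eqref{sum} and Chebyshev's inequality, the complement of $\mathcal G_T$ in $]-2,2[$ has measure at most $C_0/T$, with $C_0\geq1$. Define
$$
S_T:=\{x\in\Omega_2:x_i\in\mathcal G_T\text{ for some }i\},\qquad d\mathfrak m_T:=\rho\,(V+g\mathbf 1_{S_T})\,dx\ \text{ on }\Omega_2.
$$
We claim that, for some $\varepsilon>0$,
\begin{equation}
\label{meas}
\mathfrak m_T(Q)\leq CT^{P/2}\rho_Q\,r^{d-2+\varepsilon},\qquad Q\in\mathcal D_k.
\end{equation}

By \eqref{A2} and H\"older's inequality, $\int_Q\rho V\leq C\rho_Qr^{d-d/p}$, and $d/p<2$. Next, fix $i$ and set
$$
Q^\tau:=Q\cap\{x_i=\tau\},\qquad\Xi(\tau):=\fint_{Q^\tau}(1+r^2g^2)\Theta_Q^2.
$$
We have $|\nabla\Theta_Q|\leq g\Theta_Q$. The last condition in \eqref{P} says that the exponent $2(P-1)$ is subcritical for the Sobolev embedding in dimension $d-1$. Hence, for a.e.\,$\tau$,
\begin{equation}
\label{slice}
\fint_{Q^\tau}g\,\Theta_Q^P\leq\Bigl(\fint_{Q^\tau}g^2\Theta_Q^2\Bigr)^{\frac12}\Bigl(\fint_{Q^\tau}\Theta_Q^{2(P-1)}\Bigr)^{\frac12}\leq Cr^{-1}\Xi(\tau)^{\frac P2}.
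\end{equation}
By \eqref{A2}, $\int\Xi\,d\tau\leq Cr$, and by the trace inequality $\fint_{Q^\tau}\Theta_Q^2\leq C$. Thus $\Xi\leq CT(k+1)^2r^{3-d}$ on $\mathcal G_T$. Integrating \eqref{slice} over $\tau\in\mathcal G_T$ and summing in $i$, we obtain
$$
\int_{Q\cap S_T}\rho g\leq C\rho_Q\,r^{d-1}\bigl(T(k+1)^2r^{3-d}\bigr)^{\frac P2-1}.
$$
Now \eqref{meas} follows from the last condition in \eqref{P}.

Since the inequalities in \eqref{P} are strict, $\rho$ is bounded in $L^s(\Omega_2)$ for some $s>p'$. Likewise, on the good slices of $\Omega_2$ the function $\Theta_{\Omega_2}^{P-1}$ is bounded by $C(T)$ in $L^s$ for some $s>2$. By H\"older's inequality, for some $\varepsilon_1>0$,
\begin{equation}
\label{dens}
\|d\mathfrak m_T/dx\|_{L^{1+\varepsilon_1}(\Omega_2)}\leq C(T).
\end{equation}

\textbf{4.~}\textit{A two-weight Sobolev inequality.} Fix $\chi>1$ with $(2d-2)(\chi-1)<\varepsilon$. Then
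\begin{equation}
\label{sob}
\|\varphi\|^2_{L^{2\chi}(\mathfrak m_T)}\leq CT^{P}\langle\rho|\nabla\varphi|^2\rangle,\qquad\varphi\in W_0^{1,2}(\Omega_2).
\end{equation}
Indeed, let $\varphi_k$ be equal to $\fint_Q\varphi$ on each $Q\in\mathcal D_k$. By the Poincar\'e inequality and \eqref{A2}, on such $Q$
$$
|\varphi_{k+1}-\varphi_k|^2\leq Cr^2\Bigl(\fint_Q|\nabla\varphi|\Bigr)^2\leq\frac C{\rho_Qr^{d-2}}\int_Q\rho|\nabla\varphi|^2.
$$
Similarly, $\varphi_0^2\leq C\langle\rho|\nabla\varphi|^2\rangle$. By \eqref{meas} and \eqref{low},
$$
\int|\varphi_{k+1}-\varphi_k|^{2\chi}d\mathfrak m_T\leq CT^{P/2}r^{\varepsilon-(2d-2)(\chi-1)}\langle\rho|\nabla\varphi|^2\rangle^\chi.
$$
These bounds decay geometrically in $k$, and $\varphi_k\rightarrow\varphi$ a.e. This proves \eqref{sob}.

\smallskip

\textbf{5.~}\textit{The iteration.} For $\beta>0$ the function $\psi=\bar v^{-\beta}$ satisfies $L\psi\leq\beta V\psi$. Testing with $\rho\psi\eta^2$ gives
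$$
\langle\rho D\psi,D(\psi\eta^2)\rangle+\langle J\cdot\nabla\psi,\psi\eta^2\rangle\leq\beta\langle\rho V\psi^2\eta^2\rangle.
$$
By \eqref{J}, the second term equals $-\langle J\cdot\nabla\eta,\eta\psi^2\rangle$. So, for $0\leq\eta\leq1$,
\begin{equation}
\label{moser}
\langle\rho|\nabla(\eta\psi)|^2\rangle\leq C\bigl\langle\rho\psi^2,|\nabla\eta|^2+g|\nabla\eta|+\beta V\eta^2\bigr\rangle.
\end{equation}
For $l\geq0$ set $R_l:=1+2^{-l}$, $T_l:=2^{l+2}C_0$, $\beta_l:=\beta_0\chi^l$ and
$$
N_l:=\|\bar v^{-1}\|_{L^{2\beta_l}(\Omega_{R_l},\mathfrak m_{T_l})}.
$$
The set $\mathcal G_{T_l}$ fills at least half of each of the two intervals $R_{l+1}<|\tau|<R_l$. So there is a Lipschitz function $0\leq\zeta\leq1$ that equals $1$ for $|\tau|\leq R_{l+1}$, vanishes for $|\tau|\geq R_l$, and has $|\zeta'|\leq2^{l+2}\mathbf 1_{\mathcal G_{T_l}}$. The gradient of $\eta(x)=\prod_i\zeta(x_i)$ vanishes a.e.\,outside $S_{T_l}$. Therefore \eqref{moser}, and \eqref{sob} with $T=T_{l+1}$, give
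$$
N_{l+1}^{2\beta_l}\leq C^{l+1}N_l^{2\beta_l}.
$$
Choose $\beta_0$ by $2\beta_0(1+\varepsilon_1^{-1})=p_0$. Iterating, and using $\mathfrak m_T\geq\rho\,dx$ and \eqref{dens}, we arrive at
$$
\sup_{\Omega_1}\bar v^{-1}\leq CN_0\leq C\|\bar v^{-1}\|_{L^{p_0}(\Omega_2)}.
$$
It remains to apply \eqref{JN} and let $\kappa\downarrow\|f\|_{L^p(\Omega_4)}$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\textbf{1.~}Suppose first that $b$ and $f$ are bounded. Let $u$ be a bounded weak solution of $(\mu+L)u=f$, $\mu\geq\lambda$, and let $p>p_\delta$. By dilation we may take $\mu=1$, $\lambda\leq1$. Apply Lemma \ref{lem3} on $x+\Omega_4$ to $v=M\pm u$, where $M=\sup_{x+\Omega_4}|u|$. This gives, with a constant $\vartheta<1$,
$$
|u(x)|\leq\vartheta\sup_{x+\Omega_4}|u|+\|f\|_{L^p(x+\Omega_4)}.
$$
Multiply by $e^{-c_1|x-x_0|}$, where $c_1>0$ and $\vartheta e^{4\sqrt d\,c_1}<1$, and take the supremum in $x$. Returning to general $\mu\geq\lambda$, we get
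\begin{equation}
\label{point}
|u(x_0)|\leq C\mu^{\frac d{2p}-1}\bigl\|e^{-c_1\sqrt\mu\,|\cdot-x_0|}f\bigr\|_p,\qquad x_0\in\mathbb R^d.
\end{equation}

Let again $\mu=1$, and let $r\leq1$. Rescale $x+\Omega_{4r}$ to $\Omega_4$, and apply Lemma \ref{lem3} with $M=0$ to $\sup u-u$ and to $u-\inf u$, the extrema being taken over that cube. One of these functions is at least $\frac12\osc u$ on half of $\Omega_2$. Since $Lu=f-u$ and $\|u\|_\infty\leq C\|f\|_p$, we obtain, with $\vartheta_1<1$,
$$
\osc_{x+\Omega_r}u\leq\vartheta_1\osc_{x+\Omega_{4r}}u+Cr^{2-\frac dp}\|f\|_p.
$$
By the usual iteration,
\begin{equation}
\label{hold}
\|u\|_{C^{0,\gamma}}\leq C_\mu\|f\|_p,\qquad\mu\geq\lambda.
\end{equation}

\textbf{2.~}\textit{Proof of (i), (ii)}. Let $R_n(\mu):=(\mu+\Lambda(a_n,b_n))^{-1}$ and $f\in C_c^\infty$. By \eqref{hold} and \eqref{point}, the functions $R_n(\lambda)f$ are bounded, equicontinuous and uniformly small at infinity. By a diagonal argument, $R_n(\lambda)$ converges strongly in $C_\infty$ along a subsequence. Next, $\mu R_n(\mu)f-f(x_0)$ solves the equation with right-hand side $\mu(f-f(x_0))$. So \eqref{point} gives
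$$
\|\mu R_n(\mu)f-f\|_\infty\leq C\mu^{-\frac12}\|\nabla f\|_\infty.
$$
Thus $\mu R_n(\mu)\rightarrow1$ strongly as $\mu\uparrow\infty$, uniformly in $n$. By Trotter's theorem \cite[Sect.\,IX.2.5]{Ka}, these two properties imply that, along the subsequence, the contraction semigroups converge strongly and locally uniformly in $t$ to a $C_0$ semigroup. It is clearly Feller. The resolvents then converge for all $\mu>0$, and \eqref{hold} yields (\textit{ii}).

Let $f\in C_\infty$ and $u_n=R_n(\mu)f$. The $u_n$ are uniformly bounded, and the $b_n$ are bounded in $L^2_{\loc}$. Testing with $u_n\eta^2$, we see that $\nabla u_n$ is bounded in $L^2_{\loc}$, so it converges weakly. Since $(a_n,b_n)$ converges strongly in $L^2_{\loc}$, the limit of $u_n$ is a weak solution.

\smallskip

\textbf{3.~}\textit{Proof of (iii)}. Let $h$ be a bounded weak solution of $(\mu+L)h=0$. Put $\psi:=e^{kh/2}$, $k>0$, and test with $k\psi^2\eta^2$, where $\eta$ is Lipschitz and compactly supported. Since $b\in\mathbf F_4(A)$,
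\begin{align*}
k\mu\langle h\psi^2\eta^2\rangle+4\|\eta D\psi\|_2^2+4\langle\eta D\psi,\psi D\eta\rangle&\leq2\|\eta D\psi\|_2\|b_a\eta\psi\|_2\\
&\leq2\|\eta D\psi\|_2^2+2\|D(\eta\psi)\|_2^2+2\lambda\|\eta\psi\|_2^2.
\end{align*}
All terms containing $D\psi$ cancel, and there remains
$$
k\mu\langle h\psi^2\eta^2\rangle\leq2\langle\psi^2,|D\eta|^2+\lambda\eta^2\rangle.
$$
By approximation this holds for $\eta=e^{-|x|}$, so
$$
\frac{\langle he^{kh}\eta^2\rangle}{\langle e^{kh}\eta^2\rangle}\leq\frac{2(\xi+\lambda)}{k\mu}.
$$
As $k\rightarrow\infty$, the left-hand side tends to ${\rm ess\,sup}\,h$. Hence $h\leq0$, and likewise $-h\leq0$. \qed

\section{Proof of Theorem \ref{thm4}}

\textbf{1.~}If $d=3$, put $k=3$, $y=x$, $\kappa=3$, $\beta=0$. If $d\geq4$, put $k=d-1$, $x=(y,z)\in\mathbb R^k\times\mathbb R$, and let $0<\kappa\leq d-2$, $\beta>0$. For $0\leq r'<r$ set
$$
b_{r',r}:=\mathbf 1_{\{r'\leq|y|<r\}}\Bigl(\kappa\frac y{|y|^2}+\beta\frac{e_d}{|y|}\Bigr).
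$$
For $r'>0$ let $\rho:=\bigl(r/(r'\vee|y|)\bigr)^\kappa$ if $|y|<r$, and $\rho:=1$ otherwise. Then
$$
J:=\nabla\rho+b_{r',r}\,\rho=\beta\rho|y|^{-1}\mathbf 1_{\{r'\leq|y|<r\}}e_d
$$
is divergence-free. Let $\zeta\in C_c^\infty$ be independent of $y$ on $\{|y|\leq r\}$. If $(1-\Delta+b_{r',r}\cdot\nabla)u=f$ near the support of $\zeta$, then testing with $\rho\zeta$ gives
\begin{equation}
\label{id}
\langle\rho,(u-f)\zeta-u\Delta\zeta\rangle=\langle uJ,\nabla\zeta\rangle.
\end{equation}
Denote by $\Sigma$ the mass $\int_{|y|<r}\rho\,dy$ if $d=3$, and the flux $\int|J|\,dy$ if $d\geq4$. In the latter case $\int_{|y|<r}\rho\,dy\leq Cr^k$.

Fix $0\leq f\in C_c^\infty$, $f\not\equiv0$, vanishing for $|y|\leq1$. Put $u^0:=(1-\Delta)^{-1}f>0$. In both parts of the proof we suppose that $u_n:=(1+\Lambda(I,b_n))^{-1}f\rightarrow u$ in $C_\infty$ along a subsequence, and derive a contradiction.

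\smallskip

\textbf{2.~}\textit{Proof of (i)}. Take $b_n=b_{r',r}$ with $r=\frac1n$, $n\geq2$. For $d\geq4$ we require $\kappa^2+\beta^2=(d-2)^2$. By Hardy's inequality in $\mathbb R^k$, $b_n\in\mathbf F_{\delta_*(d)}$ with any $\lambda$. Also, $b_n\rightarrow0$ in $L^2_{\loc}$. As $r'\downarrow0$, $\Sigma$ tends to $\infty$ if $d=3$, and to
$$
|S^{k-1}|\,r^{k-1}\frac\beta{d-2-\kappa}=|S^{k-1}|\,r^{k-1}\frac{d-2+\kappa}\beta
$$
if $d\geq4$. So for each $n$ we can choose $\beta$ and $r'>0$ such that $\Sigma=1$. Passing to the limit in \eqref{id}, we get, for all $\zeta$ independent of $y$ near $\{y=0\}$,
$$
\langle(u-f)\zeta-u\Delta\zeta\rangle=\left\{\begin{array}{ll}-u(0)\zeta(0)&\text{ if }d=3,\\[1mm]\int u(0,z)\,\partial_z\zeta(0,z)\,dz&\text{ if }d\geq4.\end{array}\right.
$$
In particular, $(1-\Delta)u=f$ off the set $\{y=0\}$. This set is polar and $u\in C_\infty$, so $u=u^0$. Then the left-hand side vanishes for all $\zeta$. If $d=3$, we get $u^0(0)=0$. If $d\geq4$, we get that $u^0(0,\cdot)$ is constant, hence zero. Both conclusions are false.

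\smallskip

\textbf{3.~}\textit{Proof of (ii)}. For $d\geq4$ take $\kappa=d-2$ and a small $\beta>0$. Then in every dimension $\kappa^2+\beta^2<\delta\frac{(k-2)^2}4$. Put $y_l:=2^{-l}e_1\in\mathbb R^k$ and
$$
b:=\sum_{l\geq1}b_{0,r_l}(y-y_l),\qquad\psi:=1+\sum_{l\geq1}2^{-l}|y-y_l|^{-\frac{k-2}2}.
$$
The function $\psi$ is superharmonic, and $-|y-y_l|^2\psi^{-1}\Delta\psi\rightarrow\frac{(k-2)^2}4$ as $y\rightarrow y_l$. Choose $r_l<2^{-l-3}$ so small that \eqref{test} holds, and hence $b\in\mathbf F_\delta$, and that
\begin{equation}
\label{thin}
\|u^0\|_\infty\sum_l(r_l/|y_l|)^{k-2}\leq\tfrac12u^0(0).
\end{equation}

Fix $l$. For large $n$, the drift $b_n$ coincides on $\{|y-y_l|<2^{-l-2}\}$ with a translate of $b_{r',r_l}$, $r'=\sqrt{\kappa^2+\beta^2}/n$. The corresponding $\Sigma$ tends to $\infty$ with $n$. Take $\zeta$ supported in this set, divide \eqref{id} by $\Sigma$, and pass to the limit. If $d=3$, we get $u(y_l)=0$. If $d\geq4$, we get that $u(y_l,\cdot)$ is constant, hence zero. By continuity, $u(0)=0$.

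On the other hand, $b_n$ is supported in finitely many of the sets $\{|y-y_l|\leq r_l\}$. Outside these sets $(1-\Delta)u_n=f$, and $u_n\geq0$ everywhere. By the maximum principle, outside these sets
$$
u_n\geq u^0-\|u^0\|_\infty\sum_l(r_l/|y-y_l|)^{k-2}.
$$
By \eqref{thin}, $u_n(0)\geq\frac12u^0(0)>0$ for all $n$, a contradiction. \qed

\end{document}
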